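\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\dtv}{d_{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zp}{\mathbb{Z}^+}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Sharp error bounds for Stein's method\\ under $s$-convex orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daly, Lef\`evre and Utev used an $s$-convex ordering to bound the error in approximation by the equilibrium law of a birth--death process. We improve their theorem for general rates and every $s\geq2$, and determine the worst possible error when the target is $\mathrm{Po}(\lambda)$. With $\eps$ the standardized difference of $(s+1)$th moments, their bound has order $\eps\lambda^{(s-1)/2}$. We obtain $\eps^{1/s}$ in Kolmogorov distance under the same ordering, and in total variation under their sign-change condition, there with the exact asymptotic constant. The exponent is optimal. The order $\eps$ is reached under a likelihood ratio form of the ordering. We also give counterexamples to their two translated Poisson theorems, and prove a replacement.
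\end{abstract}

\section{Introduction}\label{intro}

When a random variable has a monotone dependence structure, Stein's method often produces error bounds involving only a few of its moments. The model case is Poisson approximation for negatively or positively related indicators; see Barbour \emph{et al.} (1992). Daly, Lef\`evre and Utev (2012), cited below as DLU, carried this principle over to birth--death processes and to stochastic orderings of any order $s$. Here we ask how much accuracy such an ordering really guarantees. All references to DLU are to the arXiv version of December 2009.

Let $\pi$, with $\pi_j=P(\pi=j)$, have the equilibrium law of a birth--death process on $\Zp$ with rates $\alpha_j$ and $\beta_j$, where $\beta_0=0$. Given a test function $h$, let $f=Sh$ solve the Stein equation
\[
Af(j):=\alpha_jf(j+1)-\beta_jf(j)=h(j)-Eh(\pi),\qquad j\geq0.
\]
The value $f(0)$ plays no part, and we take $f(0)=f(1)$. We consider only those $h$ for which the forward difference $\Delta f$ is bounded. By Brown and Xia (2001, Theorem 2.10), if $\alpha_j=\alpha$ is constant and $\beta_j$ is non-decreasing, then
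\begin{equation}\label{bx}
\|\Delta Sh\|_\infty\leq1/\alpha\quad\text{for every indicator function }h.
\end{equation}

Fix an integer $s\geq2$. Let $W$ be a random variable on the state space, with $\mu_j=P(W=j)$ and $E[(\alpha_W+\beta_W)(W+1)^s]<\infty$. Put $d_0=0$ and
\[
d_j=\alpha_{j-1}\mu_{j-1}-\beta_j\mu_j,\qquad
m_t=\sum_jd_j\binom jt=E\left[\alpha_W\binom{W+1}t-\beta_W\binom Wt\right],\qquad M=|m_s|.
\]
Let $W_\alpha$ and $W_\beta$ have mass functions proportional to $\alpha_{j-1}\mu_{j-1}$ and $\beta_j\mu_j$. A function $g$ is $s$-convex if $\Delta^sg\geq0$, and $X\succeq_{s-cx}Y$ means that $Eg(X)\geq Eg(Y)$ for all such $g$; see Lef\`evre and Utev (1996). DLU work with the following conditions.
\begin{itemize}
\item[$(A_s)$] $m_0=\cdots=m_{s-1}=0$.
\item[$(O_s)$] $E\alpha_W=E\beta_W$, and either $W_\alpha\succeq_{s-cx}W_\beta$ or $W_\beta\succeq_{s-cx}W_\alpha$.
\item[$(S_s)$] $(A_s)$ holds, and $\{d_j\}$ changes sign at most $s$ times.
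\end{itemize}
Clearly $(O_s)$ implies $(A_s)$. The criterion of Karlin and Novikoff (1963) shows that $(S_s)$ implies $(O_s)$, and this is how DLU check the ordering in their Section 3. Under $(O_s)$, their main theorem states that $|Eh(W)-Eh(\pi)|\leq\|\Delta^sSh\|_\infty M$. Together with (\ref{bx}), it gives the total variation bound
\begin{equation}\label{dlu}
\dtv(W,\pi)\leq2^{s-1}M/\alpha .
\end{equation}
They point out that (\ref{dlu}) has the wrong order even for a binomial $W$. If $W$ has standard deviation $\sigma$, one would hope to gain a factor $\sigma^{1-s}$.

Our upper bounds hold for general rates, but are easiest to compare when $\pi\sim\mathrm{Po}(\lambda)$. Put $\eps=\lambda^{-(s+1)/2}|EW^{s+1}-E\pi^{s+1}|$. Then (\ref{dlu}) has order $\eps\lambda^{(s-1)/2}$, and the hoped-for order is $\eps$. Writing $d_K$ for Kolmogorov distance, we prove the following.
\begin{itemize}
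\item Under $(O_s)$, $d_K(W,\pi)\leq6\eps^{1/s}$. Under $(S_s)$, $\dtv(W,\pi)\leq4\eps^{1/s}$. These bounds tend to zero whenever $\eps$ does, however large $\lambda$ is.
\item For large $\lambda$, the smallest of the new bound, (\ref{dlu}) and $1$ is the exact order of the worst case. So the order $\eps$ is false under either hypothesis. In total variation under $(O_s)$ alone, (\ref{dlu}) is already of the best order.
\item The order $\eps$ does hold under $(A_s)$ if $(j+1)\mu_{j+1}/\mu_j$ is $s$-convex or $s$-concave and $EW^{2s}<\infty$. The general form of this result gives the exact order in DLU's binomial example, for every $s$.
\end{itemize}

Several papers have continued the work of DLU. Daly and Johnson (2018) relax the ordering when $s=1$. In the Poisson case, Daly (2016) deduces an $(s+1)$-convex ordering between $W$ and $\pi$, and from it bounds which are linear in the moment difference but do not improve with $\lambda$. Such an ordering determines a Zolotarev distance (see Mattner and Shevtsova (2017, Theorem 4.2)), so the usual smoothing argument, as in Gaunt and Li (2022), would give $d_K=O(\eps^{1/(s+2)})$. Landau--Kolmogorov inequalities were used to compare probability metrics by R\"ollin and Ross (2015), and we take the idea of interpolation from them. The point here is that $\mu_j\geq0$ supplies a one-sided bound, which can stand in for their smoothness assumptions.

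Section \ref{abs} contains the general bound. Section \ref{sign} treats the sign-change and likelihood ratio conditions, with an application to polynomial birth--death approximation. The worst case in Poisson approximation is found in Section \ref{pois}, and Section \ref{tp} concerns translated Poisson approximation. Throughout, $C_s$ is a constant depending only on $s$, which may change from line to line.

\section{An interpolated approximation theorem}\label{abs}

\subsection{Two representations of the error}

The Stein equation gives $Eh(W)-Eh(\pi)=\sum_jd_jf(j)$. With the convention that $\binom nt=0$ for $n<t$, define
\[
T_k=\sum_{j>k}d_j,\qquad K_k=\sum_jd_j\binom{j-k-1}{s-1},\quad k\geq0,\qquad R=\sum_{k\geq0}|K_k|.
\]
If $\Delta g$ is bounded, the discrete Taylor formulas of orders $1$ and $s$ give
\begin{equation}\label{rep}
\sum_jd_jg(j)=g(0)m_0+\sum_{k\geq0}\Delta g(k)T_k
=\sum_{t=0}^{s-1}\Delta^tg(0)m_t+\sum_{k\geq0}\Delta^sg(k)K_k.
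\end{equation}
Orderings serve to evaluate $R$. Under $(O_s)$ the $K_k$ have one sign and sum to $m_s$, so that $R=M$. The general theorem of DLU (Section 2.2) assumes that $W_\alpha\succeq_{s-cx}v_p(W_\beta-Y)$, where $0\leq Y\leq W_\beta$ and $v_p$ is an independent indicator with mean $p$. With $a=E\alpha_W$ and $b=E\beta_W$, they show that $R$ is then at most
\[
\overline R=aE\binom{W_\alpha}s-2apE\binom{W_\beta-Y}s+(ap+|ap-b|)E\binom{W_\beta}s,
\]
and they bound the last sum in (\ref{rep}) by $\|\Delta^sg\|_\infty\overline R$.

We use one more fact, which needs no hypothesis:
\begin{equation}\label{one}
T_k=\alpha_k\mu_k-E[(\beta_W-\alpha_W)I_{(W>k)}]\;\geq\;-B,\qquad\text{where }B=E(\beta_W-\alpha_W)_+.
\end{equation}

\subsection{A bound under the $s$-convex ordering}

Put $N=\sum_j|d_j|$ and $\eta=\sum_{t<s}2^t|m_t|$. We state the theorem and a corollary first, and then prove them.

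\begin{theorem}\label{t1}
With $f=Sh$,
\begin{multline*}
|Eh(W)-Eh(\pi)|\leq\sum_{t=0}^{s-1}|\Delta^tf(0)|\,|m_t|\\
+sR^{1/s}\min\left\{\|\Delta f\|_\infty(N+\eta)^{1-1/s},\ \|\Delta^2f\|_1(B+\eta)^{1-1/s}\right\}.
\end{multline*}
Under the general hypothesis of DLU, $R$ may be replaced by $\overline R$. Under $(O_s)$, the first sum and $\eta$ vanish, and $R=M$.
\end{theorem}

\begin{corollary}\label{c1}
Suppose that $\alpha_j=\alpha$, that $\beta_j$ is non-decreasing and that $(O_s)$ holds. Then
\[
\dtv(W,\pi)\leq\frac s\alpha\,\{2\alpha\,\dtv(W,W+1)+2B\}^{1-1/s}M^{1/s}.
\]
If $\{\beta_j\}_{j\geq0}$ and $\{1/\beta_j\}_{j\geq1}$ are also convex, then
\[
d_K(W,\pi)\leq\frac{4s}\alpha\,B^{1-1/s}M^{1/s}.
\]
\end{corollary}

The convexity assumption holds for $\beta_j=j$, and for $\beta_j=j(j-1+\gamma)$ with $\gamma>0$. Typically $B/\alpha$ and $\dtv(W,W+1)$ have order $1/\sigma$. Both bounds then have order $(\sigma^{1-s}M/\alpha)^{1/s}$.

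\begin{proof}[Proof of Theorem \ref{t1}]
Set $K_k=0$ for $k<0$, and write $(Dx)_k=x_{k-1}-x_k$. Put $U=D^{s-2}K$, $T'=D^{s-1}K$ and $d'=D^sK$. Summation by parts gives
\begin{equation}\label{parts}
\sum_k\Delta^sf(k)K_k=\sum_k\Delta^2f(k)U_k=\sum_k\Delta f(k)T'_k.
\end{equation}
Taking $g=I_{\{j\}}$ in (\ref{rep}) shows that $d_j-d_j'=\sum_{t<s}m_t\Delta^tI_{\{j\}}(0)$. Hence $\|d-d'\|_1\leq\eta$, and $\|d'\|_1\leq N+\eta$. Since $T'_k=\sum_{j>k}d'_j$, and $T'_k=0$ for $k<0$, we also get from (\ref{one}) that $T'\geq-(B+\eta)$. Now bound $\|T'\|_1$ and $\|U\|_\infty$ by Lemma \ref{l1} below, and insert the result in (\ref{parts}) and (\ref{rep}).
\end{proof}

Part (i) of the lemma is a standard Landau--Kolmogorov inequality; see Kwong and Zettl (1992). Part (ii) is a one-sided variant.

\begin{lemma}\label{l1}
Let $K\in\ell^1(\mathbb Z)$, $R=\|K\|_1$ and $b\geq0$.
\begin{itemize}
\item[(i)] If $\|D^sK\|_1\leq b$, then $\|D^{s-1}K\|_1\leq s\,b^{1-1/s}R^{1/s}$.
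\item[(ii)] If $D^{s-1}K\geq-b$, then $\|D^{s-2}K\|_\infty\leq s\,b^{1-1/s}R^{1/s}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $b,R>0$. Let $J$ be the sum of $s-1$ independent variables uniform on $\{0,\ldots,w-1\}$, and let $\nu$ be its mass function. Differencing one uniform factor leaves a sequence of $\ell^1$ norm $2/w$. So $\|\Delta^{s-1}\nu\|_1$ and $\|\Delta^{s-2}\nu\|_\infty$ are both at most $(2/w)^{s-1}$.

Write $T'=D^{s-1}K$ and $U=D^{s-2}K$. In case (i),
\[
\sum_k|T'_k-ET'_{k+J}|\leq b\,EJ,\qquad\sum_k|ET'_{k+J}|\leq(2/w)^{s-1}R.
\]
In case (ii) we have $U_k-U_{k-1}\leq b$, and therefore
\[
EU_{k+J}-b\,EJ\leq U_k\leq EU_{k-J}+b\,EJ,\qquad|EU_{k\pm J}|\leq(2/w)^{s-1}R.
\]
In each case the norm is at most $\frac12(s-1)(w-1)b+(2/w)^{s-1}R$. Choose $w=\lceil2(R/b)^{1/s}\rceil$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The first bound follows from (\ref{bx}), because
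\[
N\leq\alpha\sum_j|\mu_{j-1}-\mu_j|+E|\alpha-\beta_W|=2\alpha\,\dtv(W,W+1)+2B.
\]
For the second, let $h=I_{\{0,\ldots,k\}}$. Then $\alpha\pi_jf(j+1)=P(\pi\leq j\wedge k)P(\pi>j\vee k)$. Setting $\beta_i=0$ for $i<0$, we have
\[
\frac{P(\pi\leq j)}{\pi_j}=\sum_{i\geq0}\frac{\beta_j\beta_{j-1}\cdots\beta_{j-i+1}}{\alpha^i},\qquad
\frac{P(\pi>j)}{\pi_j}=\sum_{i\geq1}\frac{\alpha^i}{\beta_{j+1}\cdots\beta_{j+i}}.
\]
A product of non-negative convex sequences which are monotone in the same direction is convex. So both ratios are convex in $j$, the first non-decreasing and the second non-increasing. (For quadratic rates this convexity is in Xia and Zhang (2008).) By (\ref{bx}), $\Delta f(j)$ is thus non-decreasing within $[0,1/\alpha]$ for $j\leq k$, and non-decreasing within $[-1/\alpha,0]$ for $j>k$. Hence $\|\Delta^2f\|_1\leq4/\alpha$.
\end{proof}

\section{Two sufficient conditions and an example}\label{sign}

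\subsection{Few changes of sign}

Under $(S_s)$, total variation can be bounded with no smoothness term. Define
\[
c_s=s!\binom{s-1}{\lfloor s/2\rfloor}^2\leq4^{s-1}s!.
\]

\begin{theorem}\label{t2}
If $(S_s)$ holds, then
\[
|Eh(W)-Eh(\pi)|\leq2\|\Delta Sh\|_\infty\,B^{1-1/s}(c_sM)^{1/s}.
\]
\end{theorem}

This follows at once from (\ref{rep}), (\ref{one}) and the next lemma, whose constant is shown to be optimal in Section \ref{pf4}.

\begin{lemma}\label{l2}
If $(S_s)$ holds and $T_k\geq-b$ for all $k$, then $\frac12\|T\|_1\leq b^{1-1/s}(c_sM)^{1/s}$.
\end{lemma}

We need the classical error constants of Gaussian quadrature; see Davis and Rabinowitz (1984, Section 2.7). Put
\[
n=s-1,\qquad\gamma_n=(n+1)^{-1}\binom n{\lfloor n/2\rfloor}^{-2}=\frac{(s-1)!}{c_s}.
\]
The following rules on $[0,1]$ have positive weights and are exact for polynomials of degree less than $n$. By their error we mean the integral of $x^n$ minus the value given by the rule.
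\begin{itemize}
\item If $n=2m$, the Gauss rule with $m$ nodes has error $\gamma_n$, and the Lobatto rule with $m+1$ nodes has error $-(1+1/m)\gamma_n$.
\item If $n=2m+1$, the two Radau rules with $m+1$ nodes have errors $\gamma_n$ and $-\gamma_n$.
\end{itemize}
Applying the rule whose error has the sign of $P$, and rescaling, we see that
\begin{equation}\label{quad}
\int_0^L|P(y)|\,dy\geq\gamma_nL^{n+1}
\end{equation}
for every monic polynomial $P$ of degree $n$ which has constant sign on $[0,L]$.

\begin{proof}[Proof of Lemma \ref{l2}]
We may assume that $T\neq0$. Since $\sum_kT_k=m_1=0$, this forces $b>0$. We have $d_k=T_{k-1}-T_k$, with $T_{-1}=m_0=0$ and $T_k\to0$. So $d$ has at least one more change of sign than $T$, and $T$ has at most $n=s-1$.

Let $\tau(x)=T_{\lfloor x\rfloor}$ for $x\geq0$. As $\sum_kT_k\binom kt=m_{t+1}$, the function $\tau$ is orthogonal to polynomials of degree less than $n$, and $\int\tau P=n!\,m_s$ for every monic $P$ of degree $n$. In particular $\tau$ changes sign exactly $n$ times, for otherwise it would be orthogonal to a polynomial having its own sign. Let the changes occur at $x_1,\ldots,x_n$, and put $P(x)=\prod_i(x-x_i)$. Then $\tau P$ has constant sign, so that
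\[
n!\,M=\int|\tau||P|\geq\int\tau_-|P|,
\]
where $\tau_-$ is the negative part of $\tau$.

We now close the gaps in the support of $\tau_-$, as in P\'olya's classical estimate for the sublevel sets of a polynomial. Let $\psi(x)=b^{-1}\int_0^x\tau_-$ and $L=\psi(\infty)=\|T\|_1/(2b)$, and put $\widetilde P(y)=\prod_i(y-\psi(x_i))$. The map $\psi$ is non-decreasing and $1$-Lipschitz. Hence $|\widetilde P(\psi(x))|\leq|P(x)|$, and $\widetilde P(\psi(x))$ is zero or has the sign of $P(x)$. Moreover $\psi$ carries the measure $b^{-1}\tau_-(x)\,dx$ to Lebesgue measure on $[0,L]$. Since $P$ has constant sign on $\{\tau<0\}$, $\widetilde P$ has constant sign on $[0,L]$. By (\ref{quad}),
\[
n!\,M\geq b\int_0^L|\widetilde P|\geq b\,\gamma_nL^s.
\]
Thus $L^s\leq c_sM/b$, as claimed.
\end{proof}

\subsection{A likelihood ratio condition}

We now give a condition under which the whole factor $\sigma^{1-s}$ is gained. Call $r$ $s$-convex on a set if its divided differences $r[x_0,\ldots,x_s]$ at distinct points of the set are non-negative, and $s$-concave if $-r$ is $s$-convex. On an interval of integers this agrees with the earlier definition.

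\begin{theorem}\label{t3}
Suppose that $(A_s)$ holds and that $d_j=r(j)P(Z=j)$ for all $j$, where $Z$ is a random variable on $\Zp$ with $EZ^{2s}<\infty$, and $r$ is $s$-convex or $s$-concave on the support of $Z$. Let $\rho>0$, $z_0$ and $\Theta$ satisfy
\begin{equation}\label{scale}
\sup_xP(|Z-x|<\rho)\leq\frac1{4(s+1)},\qquad E\left(1+\frac{|Z-z_0|}\rho\right)^{s-1}\leq\Theta.
\end{equation}
Then $(S_s)$ holds, and
\[
|Eh(W)-Eh(\pi)|\leq C_s\Theta^2\,\|\Delta Sh\|_\infty\,\rho^{1-s}M.
\]
\end{theorem}

With $Z=W_\alpha$, the condition on $r$ says that the likelihood ratio of $W_\beta$ to $W_\alpha$ is $s$-convex or $s$-concave. In applications, $\rho$ is a small multiple of the standard deviation of $Z$, and $\Theta$ is bounded. We give an example before the proof.

\begin{example}\label{ex1}
Let $W\sim\mathrm{Bin}(n,p)$, with $n\geq s$, $q=1-p$ and $\sigma^2=npq$. Following DLU (Section 3), take $\alpha_j=\alpha$ and $\beta_j=jQ(j)$, where $Q$ is a monic polynomial of degree $s-1$, and choose $\alpha$ and $Q$ to satisfy $(A_s)$. Here $d_{j+1}=\mu_j\tilde r(j)$, with
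\[
\tilde r(j)=\alpha-(p/q)(n-j)Q(j+1).
\]
So $(A_s)$ says that $\tilde r=(p/q)P_s$, where $P_s$ is the monic Krawtchouk polynomial, given by $\sum_iP_i(x)t^i/i!=(1+qt)^x(1-pt)^{n-x}$. Write $(n)_s=n!/(n-s)!$. Since $P_s(n)=(n)_sq^s$ and $EP_s(W)^2=s!(n)_s(pq)^s$, we find that
\[
\alpha=(p/q)(n)_sq^s,\qquad M=\alpha p^s,\qquad Q(j+1)=\frac{P_s(n)-P_s(j)}{n-j}.
\]
As in DLU, $Q$ must be positive and non-decreasing on $\{1,2,\ldots\}$. This is so for $p<1/3$ and large $n$. Indeed, $n^{1-s}Q(nx+1)$ converges coefficientwise to $q^{s-1}\sum_{i<s}z^i$, with $z=(x-p)/q$, and this sum and its derivative are positive for $z>-1/2$.

The bound (\ref{dlu}) equals $2^{s-1}p^s$, which does not decrease with $n$. If $\sigma$ exceeds a constant depending on $s$, then (\ref{scale}) holds for $Z=W+1$, with $\rho=\sigma/C_s$ and $\Theta\leq C_s$. Using Theorem \ref{t3} in that case, and (\ref{dlu}) otherwise, we obtain the following.

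\begin{corollary}\label{c2}
With $W$ and $\pi$ as above, $\dtv(W,\pi)\leq C_s\,p^s\sigma^{1-s}$.
\end{corollary}

For $s=2$, Lemma \ref{l2} with $b=\frac12\{E\tilde r(W)^2\}^{1/2}$ gives the explicit bound $2^{5/4}p^2\{n(n-1)p^2q^2\}^{-1/4}$. For small $p$ this is about $2.38p^2/\sigma$, against $3p^2/\sigma$ from Brown and Xia (2001, Theorem 3.1).

For fixed $p$, the order $n^{(1-s)/2}$ is exact. Let $g(j)=u((j-1-np)/\sigma)$, where $u$ is smooth, has compact support, and is not orthogonal to the $s$th Hermite polynomial under the normal law. The polynomials $\sigma^{-s}P_s(np+\sigma x)$ converge to that Hermite polynomial, so $|EAg(W)|=|E[\tilde r(W)g(W+1)]|$ has exact order $\sigma^s$. For $j=np+O(\sigma)$ we have $\beta_{j+1}=(\alpha-\tilde r(j))\mu_j/\mu_{j+1}=\alpha(1+O(1/\sigma))$, whence $\|Ag\|_\infty=O(\alpha/\sigma)$. Since $EAg(\pi)=0$, $\dtv(W,\pi)$ is at least a constant multiple of $\sigma^{s+1}/\alpha$, which has order $n^{(1-s)/2}$.
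\end{example}

\subsection{Proof of Theorem \ref{t3}}

By symmetry, let $r$ be $s$-convex. If $r$ alternated in sign at $s+2$ points of the support, its divided differences at the first $s+1$ and at the last $s+1$ of them would have strictly opposite signs. So $(S_s)$ holds. We shall prove that
\begin{equation}\label{rev}
E|r(Z)|\leq2^{s+2}(s+1)^2\,\Theta^2\rho^{-s}\,E[r(Z)Z^s].
\end{equation}
This suffices, since $E[r(Z)Z^s]=s!\,M$ and $|T_k|\leq\frac12E|r(Z)|$. Lemma \ref{l2} then gives $\|T\|_1\leq C_s\Theta^2\rho^{1-s}M$, and we conclude by (\ref{rep}).

\medskip
\emph{Step (1).} We first express both sides of (\ref{rev}) through divided differences. For $\bx=(x_0,\ldots,x_s)$ in the support of $Z$, let $V(\bx)$ be the Vandermonde determinant, and put
\[
\omega(\bx)=V(\bx)^2\,r[\bx]\geq0,\qquad\Pi_i(\bx)=\prod_{k\neq i}|x_i-x_k|.
\]
Expressions containing $\omega(\bx)$ are read as $0$ if two coordinates coincide. Let $\bZ$ consist of $s+1$ independent copies of $Z$. The determinant with rows $(1,x_i,\ldots,x_i^{s-1},g(x_i))$ equals $V(\bx)g[\bx]$. Andr\'eief's identity states that
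\[
E[\det(u_i(Z_k))\det(v_i(Z_k))]=(s+1)!\det(E[u_i(Z)v_k(Z)]);
\]
see Bonnefont \emph{et al.} (2023) for its use in covariance inequalities. By $(A_s)$, $E[r(Z)Z^t]=0$ for $t<s$, and so
\[
E\big[\omega(\bZ)g[\bZ]\big]=(s+1)!\,\mathcal H\,E[r(Z)g(Z)],\qquad\mathcal H=\det(EZ^{i+k})_{0\leq i,k<s}.
\]
Here $\mathcal H>0$, since $Z$ takes more than $s$ values by (\ref{scale}). For $g(x)=x^s$ we have $g[\bx]=1$. For $g=\operatorname{sgn}r$ we have $|g[\bx]|\leq\sum_i1/\Pi_i(\bx)$. Hence (\ref{rev}) follows if, for each $i$,
\begin{equation}\label{goal}
E[\omega(\bZ)/\Pi_i(\bZ)]\leq2^{s+2}(s+1)\,\Theta^2\rho^{-s}\,E\omega(\bZ).
\end{equation}

\emph{Step (2).} We prove (\ref{goal}) by exchanging one coordinate for a fresh point. Fix $i$, and an $\bx$ with distinct coordinates. Put $a=x_i$, let $b$ be a nearest other coordinate, and let $\bz$ list the remaining $s-1$. Write $G(x)=\prod_{z\in\bz}|x-z|$. Then
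\[
\Pi_i(\bx)=|a-b|G(a),\qquad G(b)\leq2^{s-1}G(a),\qquad V(\bx)^2=V(\bz)^2G(a)^2G(b)^2(a-b)^2.
\]
For any further point $y$ of the support,
\[
(b-a)r[\bz,a,b]=r[\bz,b]-r[\bz,a]=(y-a)r[\bz,a,y]+(b-y)r[\bz,b,y].
\]
Taking absolute values and multiplying by $V(\bz)^2G(a)G(b)^2$, we get
\begin{equation}\label{exch}
\frac{\omega(\bx)}{\Pi_i(\bx)}\leq\frac{2^{s-1}G(b)\,\omega(\bz,a,y)}{G(y)^2|y-a|}+\frac{G(a)\,\omega(\bz,b,y)}{G(y)^2|y-b|}.
\end{equation}

Let $\chi(x)=(1+|x-z_0|/\rho)^{s-1}$. Call $y$ good if $\chi(y)\leq4\Theta$ and $y$ is at distance at least $\rho$ from every coordinate of $\bx$. By (\ref{scale}) and Markov's inequality, $Z$ is good with probability at least $1/2$. For good $y$, both $G(y)|y-a|$ and $G(y)|y-b|$ are at least $\rho^s$, and for every $x$,
\[
G(x)\leq G(y)(1+|x-y|/\rho)^{s-1}\leq4\Theta\,\chi(x)G(y).
\]
Averaging (\ref{exch}) over good $y$ therefore yields
\[
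\frac{\omega(\bx)}{\Pi_i(\bx)}\leq2^{s+2}\Theta\rho^{-s}\sum_{k=0}^s\chi(x_k)\,E\omega(x_0,\ldots,x_{k-1},Z,x_{k+1},\ldots,x_s).
\]
Now put $\bx=\bZ$ and take expectations. By independence, each term of the sum has expectation at most $\Theta\,E\omega(\bZ)$. This proves (\ref{goal}).\qed

\section{Poisson approximation}\label{pois}

In this section $\alpha_j=\lambda$ and $\beta_j=j$. With $F_t=E(W)_t$, we have
\[
t!\,m_t=\lambda F_t+\lambda tF_{t-1}-F_{t+1}-tF_t.
\]
So $(A_s)$ says that $W$ and $\pi\sim\mathrm{Po}(\lambda)$ share their first $s$ moments. In that case $B\leq\frac12\sqrt\lambda$, and
\[
M=\lambda^{(s+1)/2}\eps_W/s!,\qquad\text{where }\eps_W=\lambda^{-(s+1)/2}|EW^{s+1}-E\pi^{s+1}|.
\]

\subsection{Main results}

\begin{corollary}\label{c3}
\begin{itemize}
\item[(i)] Under $(O_s)$, $d_K(W,\pi)\leq6\eps_W^{1/s}$.
\item[(ii)] Under $(S_s)$, $\dtv(W,\pi)\leq4\eps_W^{1/s}$.
\item[(iii)] Suppose that $(A_s)$ holds, that $EW^{2s}<\infty$, and that the support of $W$ is an interval containing $0$, on which $(j+1)\mu_{j+1}/\mu_j$ is $s$-convex or $s$-concave. Then $\dtv(W,\pi)\leq C_s\eps_W$.
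\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Corollary \ref{c1} and $s!\geq2(s/e)^s$, and part (ii) from Theorem \ref{t2}.

In (iii), the ratio condition of Theorem \ref{t3} holds with $Z=W+1$, and it implies $(S_s)$. The claim is trivial if $\eps_W$ is bounded away from $0$, and follows from (\ref{dlu}) if $\lambda$ is bounded. We may therefore assume, using (ii), that $\lambda$ is large and that $\dtv(W,\pi)\leq1/(8s+8)$. Since $\max_j\pi_j\leq\lambda^{-1/2}$, the first part of (\ref{scale}) holds with $\rho=\sqrt\lambda/C_s$. The second holds with $z_0=\lambda+1$ and $\Theta\leq C_s$, because one of $s-1$ and $s$ is even, and $W$ has the Poisson central moment of that order. Now apply Theorem \ref{t3} and (\ref{bx}).
\end{proof}

Let $\mathcal O$ and $\mathcal S$ be the classes of those $W$ with $\eps_W\leq\eps$ which satisfy $(O_s)$ and $(S_s)$, respectively. We write $\asymp$ for equality up to factors depending only on $s$, and $\phi$ for the standard normal density.

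\begin{theorem}\label{t4}
For all $\lambda\geq C_s$ and all $\eps>0$,
\begin{gather}
\sup_{W\in\mathcal O}\dtv(W,\pi)\asymp1\wedge\eps\lambda^{(s-1)/2},\label{w1}\\
\sup_{W\in\mathcal O}d_K(W,\pi)\asymp\sup_{W\in\mathcal S}\dtv(W,\pi)\asymp1\wedge\eps\lambda^{(s-1)/2}\wedge\eps^{1/s}.\label{w2}
\end{gather}
Moreover, if $\eps\to0$ and $\eps\lambda^{s/2}\to\infty$, then
\begin{equation}\label{w3}
\sup_{W\in\mathcal S}\dtv(W,\pi)\sim\phi(0)^{1-1/s}\binom{s-1}{\lfloor s/2\rfloor}^{2/s}\eps^{1/s}.
\end{equation}
\end{theorem}

Note that $\eps^{1/s}<\eps\lambda^{(s-1)/2}$ precisely when $\eps\lambda^{s/2}>1$. So (\ref{w3}) covers the range in which Theorem \ref{t2} is non-trivial and of smaller order than (\ref{dlu}).

\subsection{Proof of Theorem \ref{t4}}\label{pf4}

The upper bounds in (\ref{w1}) and (\ref{w2}) are given by (\ref{dlu}) and Corollary \ref{c3}. Put $M_0=\lambda^{(s+1)/2}\eps/s!$ and $a=\lceil\lambda\rceil$.

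\medskip
\emph{Step (1).} We show how to construct $W$ from a prescribed sequence $T$. By Stirling's formula, there is an absolute constant $C_0\geq1$ such that $\pi_i\geq1/(C_0\sqrt\lambda)$ whenever $1\leq\lambda\leq i\leq\lambda+\sqrt\lambda$. Let $T$ be supported on $\{a,\ldots,a+L-1\}$, with $L\leq\sqrt\lambda$ and $\sum_kT_k=0$. Define
\[
v_j=\sum_{a\leq i\leq j}\frac{(\lambda-i)T_i}{\lambda i\pi_i},\qquad\mu_j=\frac{T_j}\lambda+\pi_j(1+v_j-Ev_\pi).
\]
Then $\sum_j\mu_j=1$, and $\lambda\pi_{j-1}=j\pi_j$ gives $\lambda\mu_{j-1}-j\mu_j=T_{j-1}-T_j$. Also
\begin{equation}\label{close}
|\mu_j-\pi_j-T_j/\lambda|\leq\theta\pi_j,\qquad\text{where }\theta=C_0L\|T\|_1\lambda^{-3/2}.
\end{equation}
Thus, provided that
\begin{equation}\label{pos}
T_j\geq-(1-\theta)\lambda\pi_j\quad\text{for all }j,
\end{equation}
$\mu$ is the law of a random variable $W$ whose sequence $\{T_k\}$ is the given one.

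\medskip
\emph{Step (2).} We prove the lower bounds in (\ref{w1}) and (\ref{w2}). Put $\delta=2^{-s}/C_0$, and assume that $\delta\sqrt\lambda\geq s$. For $0<b\leq\delta\sqrt\lambda$ and an integer $1\leq w\leq\delta\sqrt\lambda/s$, let
\begin{equation}\label{bump}
T_{a+k}=(-1)^i\binom{s-1}ib\quad\text{for }iw\leq k<(i+1)w,\quad0\leq i<s.
\end{equation}
Then $\sum_jd_jg(j)$ is $(-1)^{s-1}b$ times the $s$th difference of $g$ at $a$ with step $w$. So $(A_s)$ holds and $M=bw^s$. As $d$ has only $s+1$ non-zero terms, $(S_s)$ holds too. We have $\|T\|_1=2^{s-1}bw$, $\theta\leq bw/(2\lambda)\leq1/2$ and $|T_j|\leq\lambda\pi_j/2$, so (\ref{pos}) is satisfied. Summing (\ref{close}) over $j<a+w$ gives $d_K(W,\pi)\geq bw/(2\lambda)$. The choice
\[
b=M_0\wedge\delta\sqrt\lambda,\qquad w=\big\lfloor(M_0/b)^{1/s}\wedge\delta\sqrt\lambda/s\big\rfloor
\]
has $M\leq M_0$. Since $d_K\leq\dtv$ and $\mathcal S\subseteq\mathcal O$, it yields both lower bounds in (\ref{w2}).

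For (\ref{w1}), place side by side $l=\lfloor\delta\sqrt\lambda/s\rfloor$ copies of (\ref{bump}) with $w=1$. Now
\[
\sum_jd_jg(j)=(-1)^{s-1}b\sum_{i=0}^{l-1}\Delta^sg(a+is),
\]
so $(O_s)$ holds and $M=lb$. We have $\|T\|_1=2^{s-1}lb$ and $\theta\leq lb/(2\lambda)\leq1/2$, so (\ref{pos}) holds again. By (\ref{close}), $\dtv(W,\pi)\geq lb/(2\lambda)$. Choose $b=(M_0/l)\wedge\delta\sqrt\lambda$.

\medskip
\emph{Step (3).} We prove the lower bound in (\ref{w3}). Take the Gauss rule of Section \ref{sign} if $s$ is odd, and the Radau rule with a node at $0$ if $s$ is even. Its nodes, and the open intervals into which they divide $(0,1)$, form $s$ consecutive blocks. On the $i$th block, let $\zeta_i$ be the unit mass if the block is a node, and Lebesgue measure if it is an interval. Let $u_i$ be the quadrature weight in the first case and $-1$ in the second. Then $\sum_iu_i\zeta_i$ annihilates polynomials of degree at most $s-2$, and gives $x^{s-1}$ the integral $-(s-1)!/c_s$.

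Any $s-1$ of the $\zeta_i$ are linearly independent as functionals on those polynomials, since a polynomial annihilated by all of them has $s-1$ distinct zeros. Discretize on the grid $L^{-1}\{0,\ldots,L-1\}$, by moving each node $y$ to $\lfloor Ly\rfloor/L$ and replacing Lebesgue measure by mass $1/L$ at the other grid points. Call the resulting measures $\zeta_i^L$. By the linear independence, there are $u_i^L\to u_i$, as $L\to\infty$, such that $\sum_iu_i^L\zeta_i^L$ still annihilates polynomials of degree at most $s-2$. Put
\[
T_{a+k}=bL\sum_iu_i^L\zeta_i^L\{k/L\},\qquad0\leq k<L.
\]
This sequence is constant on each of $s$ consecutive blocks, so the corresponding $d$ satisfies $(S_s)$. Furthermore,
\[
\min_kT_k\sim-b,\qquad\|T\|_1\sim2bL,\qquad M\sim bL^s/c_s.
\]
In particular, the constant in Lemma \ref{l2} is approached.

Fix $\xi\in(0,1)$, and take $b=\xi\phi(0)\sqrt\lambda$ and $L=\lfloor\xi(c_sM_0/b)^{1/s}\rfloor$. Our assumptions give $L\to\infty$ and $L=o(\sqrt\lambda)$. Hence $\theta=o(\|T\|_1/\lambda)=o(1)$, and $\pi_j\sim\phi(0)/\sqrt\lambda$ uniformly on the support of $T$. So eventually (\ref{pos}) holds and $M\leq M_0$. By (\ref{close}), $\dtv(W,\pi)\sim bL/\lambda$, and letting $\xi\uparrow1$ gives the required bound.

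\medskip
\emph{Step (4).} It remains to prove the upper bound in (\ref{w3}). All estimates here are uniform over $W\in\mathcal S$. Lemma \ref{l2} gives $\|T\|_1=O(\lambda\eps^{1/s})$. Under $(A_s)$, the sequence $T'$ in (\ref{parts}) equals $T$. Lemma \ref{l1}(i), with $s-1$ in place of $s$, then shows that
\[
\|U\|_1\leq(s-1)\|T\|_1^{(s-2)/(s-1)}M^{1/(s-1)}=O(\lambda^{3/2}\eps^{2/s}),
\]
the inequality being trivial for $s=2$. Barbour and Xia (2006) prove that $\|Sh\|_\infty\leq1$ and $\|\Delta^2Sh\|_\infty\leq2/\lambda$ for $1$-Lipschitz $h$. So (\ref{parts}) bounds the Wasserstein distance:
\[
\kappa:=\sum_k|e_k|=O(\sqrt\lambda\,\eps^{2/s}),\qquad\text{where }e_k=P(W>k)-P(\pi>k).
\]
In particular, $B\leq E(\pi-\lambda)_++\kappa=(\phi(0)+o(1))\sqrt\lambda$.

Subtracting the identity in (\ref{one}) for $\pi$ from that for $W$, we get
\[
\lambda(\mu_k-\pi_k)=T_k+(k-\lambda)e_k+\sum_{j\geq k}e_j.
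\]
Let $x=\eps^{-2/(3s)}$. In $\dtv(W,\pi)=\sum_k(\pi_k-\mu_k)_+$, use this identity for $|k-\lambda|\leq x\sqrt\lambda$, and Chebyshev's inequality for $\pi$ elsewhere. The result is
\[
\dtv(W,\pi)\leq\frac{\|T\|_1}{2\lambda}+\frac{(3x\sqrt\lambda+1)\kappa}\lambda+\frac1{x^2}
\leq\frac{B^{1-1/s}(c_sM_0)^{1/s}}\lambda+O(\eps^{4/(3s)}).
\]
Inserting the bound on $B$ completes the proof.\qed

\section{Translated Poisson approximation}\label{tp}

Let $W=X_1+\cdots+X_n$ be a sum of indicators with means $p_i$, and write $\lambda=EW$ and $\sigma^2=\Var W$. The indicators are negatively (positively) related if, for each $i$, the covariance of $X_i$ with any non-decreasing function of the others is non-positive (non-negative). Let $\mathrm{TP}$ be the law $\mathrm{Po}(\lambda-k)$ shifted by $k=\lfloor\lambda-\sigma^2\rfloor$.

The two theorems of DLU (Section 5.1) state bounds on $\dtv(W,\mathrm{TP})$ under additional orderings. With their parameters set to $l=0$ and $q=1$, the statements are as follows.
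\begin{itemize}
\item[(a)] If the $X_i$ are negatively related and $(W|X_i=0)\preceq_{st}(W|X_i=1)$ for all $i$, then $\dtv(W,\mathrm{TP})\leq\sigma^{-1}+2\sigma^{-2}$.
\item[(b)] If the $X_i$ are positively related and $(W|X_i=1)\preceq_{st}(W+2|X_i=0)$ for all $i$, the same holds with the extra term $2\sigma^{-2}\sum_ip_i(1-p_i)\,\dtv(W^*,W^*+1)$, where $W^*$ is the size-biased version of $W$.
\end{itemize}
Both fail, as Example \ref{ex2} shows. The gap is in Step (2) of their proof, where $E|\Delta g(W^*-i)-\Delta g(W)|$, with $W$ and $W^*$ independent, is bounded through the total variation distance between the two laws. The following replacement needs neither the additional orderings nor a smoothness term. For independent indicators it reduces to R\"ollin (2007, Example 3.3).

\begin{theorem}\label{t5}
Let the $X_i$ be negatively or positively related, and put $\Gamma=|\sigma^2-\sum_ip_i(1-p_i)|$. Then
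\[
\dtv(W,\mathrm{TP})\leq\frac{2\Gamma+\sqrt{\Gamma+\sum_ip_i^3(1-p_i)}+2}{\sigma^2}.
\]
\end{theorem}

\begin{proof}
By R\"ollin (2007, equations (3.13) and (3.18)), the distance is at most $2\sigma^{-2}$ plus the supremum of $|E[\sigma^2\Delta g(W)-(W-\lambda)g(W)]|$ over functions with $\|\Delta g\|_\infty\leq\sigma^{-2}$. Let $W_i=W-X_i$ and $Y=\sum_ip_i(1-X_i)$. From $g(W)=g(W_i+1)-(1-X_i)\Delta g(W)$, we obtain
\[
E[(W-\lambda)g(W)]=\sum_i\Cov(X_i,g(W_i+1))+E[Y\Delta g(W)].
\]
The functions $\sigma^{-2}x\pm g(x+1)$ are non-decreasing, so the sum has modulus at most $\sigma^{-2}\sum_i|\Cov(X_i,W_i)|=\sigma^{-2}\Gamma$. Finally, $E|Y-\sigma^2|\leq\Gamma+\sqrt{\Var Y}$, and $\Var Y\leq\Gamma+\sum_ip_i^3(1-p_i)$.
\end{proof}

\begin{example}\label{ex2}
Let $n$ be a multiple of $4$, and fix $\theta\in(0,1)$. With probability $1-\theta$, let the $X_i$ be independent with mean $1/2$. With probability $\theta$, draw them from a second law, also with means $1/2$. Conditioning on $X_i$ does not alter the mixing weights. So the hypotheses of (a) or (b) hold for the mixture whenever they hold for both components.

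First, let the second law be uniform on the vectors with sum $n/2$. The hypotheses of (a) hold, and $\sigma^2=(1-\theta)n/4$. But $P(W=n/2)\geq\theta$, so that $\liminf_n\dtv(W,\mathrm{TP})\geq\theta$, contradicting (a). The bound of Theorem \ref{t5} tends to $2\theta/(1-\theta)$. Its leading term is therefore sharp to within a factor $2$ as $\theta\to0$.

Next, let the second law consist of $n/2$ fair indicators and $n/4$ pairs of equal fair indicators, these $3n/4$ blocks being independent. The hypotheses of (b) hold. The law of $W^*$ is a mixture of convolutions with $\mathrm{Bin}(n/2-1,1/2)$, so the bound in (b) is $O(n^{-1/2})$. However, $n^{-1/2}(W-n/2)$ converges to a mixture of $N(0,1/4)$ and $N(0,3/8)$, which is not normal. Hence $\dtv(W,\mathrm{TP})$ does not tend to zero, contradicting (b).
\end{example}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
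\item Barbour, A. D., Holst, L. and Janson, S. (1992). \emph{Poisson Approximation}. Oxford University Press.
\item Barbour, A. D. and Xia, A. (2006). On Stein's factors for Poisson approximation in Wasserstein distance. \emph{Bernoulli} \textbf{12}, 943--954.
\item Bonnefont, M., Hillion, E. and Saumard, A. (2023). Covariance inequalities for convex and log-concave functions. arXiv:2302.05208.
\item Brown, T. C. and Xia, A. (2001). Stein's method and birth-death processes. \emph{Ann. Probab.} \textbf{29}, 1373--1403.
\item Daly, F. (2016). Negative dependence and stochastic orderings. \emph{ESAIM Probab. Statist.} \textbf{20}, 45--65.
\item Daly, F. and Johnson, O. (2018). Relaxation of monotone coupling conditions: Poisson approximation and beyond. \emph{J. Appl. Probab.} \textbf{55}, 742--759.
\item Daly, F., Lef\`evre, C. and Utev, S. (2012). Stein's method and stochastic orderings. \emph{Adv. Appl. Probab.} \textbf{44}, 343--372. arXiv:0912.1448.
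\item Davis, P. J. and Rabinowitz, P. (1984). \emph{Methods of Numerical Integration}, 2nd edn. Academic Press.
\item Gaunt, R. E. and Li, S. (2022). Bounding Kolmogorov distances through Wasserstein and related integral probability metrics. arXiv:2201.12087.
\item Karlin, S. and Novikoff, A. (1963). Generalized convex inequalities. \emph{Pacific J. Math.} \textbf{13}, 1251--1279.
\item Kwong, M. K. and Zettl, A. (1992). \emph{Norm Inequalities for Derivatives and Differences}. Lecture Notes in Math. \textbf{1536}, Springer.
\item Lef\`evre, C. and Utev, S. (1996). Comparing sums of exchangeable Bernoulli random variables. \emph{J. Appl. Probab.} \textbf{33}, 285--310.
\item Mattner, L. and Shevtsova, I. (2017). An optimal Berry--Esseen type theorem for integrals of smooth functions. arXiv:1710.08503.
\item R\"ollin, A. (2007). Translated Poisson approximation using exchangeable pair couplings. \emph{Ann. Appl. Probab.} \textbf{17}, 1596--1614.
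\item R\"ollin, A. and Ross, N. (2015). Local limit theorems via Landau--Kolmogorov inequalities. \emph{Bernoulli} \textbf{21}, 851--880.
\item Xia, A. and Zhang, F. (2008). Polynomial birth-death distribution approximation in Wasserstein distance. arXiv:0812.4847.
\end{list}

\end{document}
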